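\documentclass[preprint,authoryear,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\best}{best}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{Minimum Linear Arrangements of Cartesian Products:
How Should a $d$-Dimensional Grid Be Numbered?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{linear arrangement} numbers the $N$ vertices of a graph from
$1$ to $N$. It is optimal if the sum of the absolute differences along
the edges is as small as possible. Optimal arrangements of
two-dimensional grids were found in the 1980s. We determine optimal
arrangements of all grids, cylinders, and tori, in every dimension and
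for arbitrary side lengths. For the grid $\{1,\dots,n\}^d$ we give the
exact optimum, whose leading term is
\[
\frac{2+\sqrt2}{4}\left(1+\frac{(\sqrt2-1)^{2d}}{2d-1}\right)n^{2d-1}.
\]
More generally, we solve the problem for every Cartesian product of
connected graphs that have nested solutions to the edge-isoperimetric
problem. The product itself need not have nested solutions. An optimal
order is found by dynamic programming on each factor separately, in
time polynomial in the total size of the factors.
\end{abstract}

\begin{keyword}
minimum linear arrangement \sep wirelength \sep grid graphs \sep
Cartesian products \sep dynamic programming
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Multidimensional objects often have to be laid out along a line. The
entries of an array receive memory addresses, the components of a
circuit are placed in a row, and the sites of a physical lattice are
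assigned to a sequence of qubits. In each case one would like neighbors
to stay close. The \emph{minimum linear arrangement problem}, also
called the wirelength or edgesum problem, asks for a layout that
minimizes their total distance.

For general graphs the problem is NP-hard \citep{GJS76}, and exact
solutions are known for only a few families; see \citet{DPS02}. The cost
of an arrangement is the sum, over all $k$, of the number of edges
leaving the first $k$ vertices. The classical method is to find one
order that minimizes all these terms at once. Large grids have no such
order. In three dimensions, the sets of smallest boundary look first
like cubes in a corner, then like columns along an edge, and then like
slabs, and these sets do not form a chain. An optimal arrangement has to
compromise between them. The best compromise has long been known in the
plane. To our knowledge, not even the leading term of the optimum for
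$\{1,\dots,n\}^d$ was known for any $d\ge3$.

In this paper, we solve the problem exactly in all dimensions. Each
axis-parallel cut receives a price, and the order of two vertices is
decided by the cheapest cut that separates them.
Figure~\ref{fig:five} shows the result for the $5\times5\times5$ grid.

\begin{figure}[tb]
\centering
{\scriptsize\setlength{\arraycolsep}{3pt}
$\begin{array}{|rr|r|rr|}\hline
1&2&9&13&14\\ 3&4&10&15&16\\\hline 21&22&25&27&28\\\hline
31&32&39&43&44\\ 33&34&40&45&46\\\hline\end{array}$\quad
$\begin{array}{|rr|r|rr|}\hline
5&6&11&17&18\\ 7&8&12&19&20\\\hline 23&24&26&29&30\\\hline
35&36&41&47&48\\ 37&38&42&49&50\\\hline\end{array}$\quad
$\begin{array}{|rr|r|rr|}\hline
51&52&55&57&58\\ 53&54&56&59&60\\\hline 61&62&63&64&65\\\hline
66&67&70&72&73\\ 68&69&71&74&75\\\hline\end{array}$

\medskip
$\begin{array}{|rr|r|rr|}\hline
76&77&84&88&89\\ 78&79&85&90&91\\\hline 96&97&100&102&103\\\hline
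106&107&114&118&119\\ 108&109&115&120&121\\\hline\end{array}$\quad
$\begin{array}{|rr|r|rr|}\hline
80&81&86&92&93\\ 82&83&87&94&95\\\hline 98&99&101&104&105\\\hline
110&111&116&122&123\\ 112&113&117&124&125\\\hline\end{array}$}
\caption{The five layers of an optimal arrangement of the
$5\times5\times5$ grid. The edges in the three directions contribute
$1956+720+268=2944$. The lexicographic order costs $3100$.}
\label{fig:five}
\end{figure}

\subsection{Related Work}

\paragraph{Two-Dimensional Grids}
The closest earlier results are those of \citet{MP80}, \citet{MD86}, and
\citet{FTW00}. Mitchison and Durbin solved the $n\times n$ grid, for
which the optimum is $\frac{4-\sqrt2}{3}n^3+O(n^2)$; the other two
papers treat rectangles. Like these solutions, ours starts by
restricting attention to numberings that increase along every axis.

\paragraph{Products with Nested Solutions}
\citet{H64} solved the problem for hypercubes, \citet{L64} for products
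of complete graphs, and \citet{BDE00} for powers of the Petersen graph.
In these cases the product has an order all of whose initial segments
have minimum boundary. \citet{AC97} and \citet{BKL23} give conditions
under which this property passes from products of two factors to
products of many. The book of \citet{H04} describes the methods,
including the compression that we use in Lemma~\ref{lem:monotone}. We
need nested solutions only for the individual factors.

\paragraph{Higher-Dimensional Grids}
\citet{BL91} proved an essentially sharp edge-isoperimetric inequality
for grids and pointed out that its extremal sets are not nested;
\citet{DS25} give an inequality for arbitrary products. For $d=3$,
summing the Bollob\'as--Leader bound over all cardinalities gives a
lower bound of about $0.826\,n^5$. Numbering the lines of one direction
in the Mitchison--Durbin order gives an upper bound of about
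$0.862\,n^5$. We will see that the optimum is about $0.8544\,n^5$. Other
layout parameters are known exactly, such as the bandwidth of the cubic
grid \citep{F74} and the bisection width of every grid \citep{AE04}.

\paragraph{Scheduling with Precedence Constraints}
After compression, our problem becomes one of minimizing weighted
completion time on a single machine, with a product of $d$ chains as the
precedence order. Building on \citet{CH99} and \citet{CS05},
\citet{AM09} showed that this scheduling problem is polynomial for
orders of dimension two, which covers $d=2$. We borrow three ideas from
this area. The first is to write the cost as a sum over pairs. The
second is the decomposition of a weighted poset by density \citep{S75},
which we apply to a poset of intervals, in the form of isotonic
regression \citep{BBBB72}. The third is to sum over triples that violate
transitivity, in the spirit of Amb\"uhl and Mastrolilli. We prove
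everything that we use.

\paragraph{Quantum Simulation}
\citet{CS23} showed that minimizing the average Pauli weight of hopping
terms under the Jordan--Wigner transformation is a minimum linear
arrangement problem. They applied the Mitchison--Durbin numbering to
square lattices. Our results supply the corresponding numbering for
cubic lattices, with open or periodic boundary.

\subsection{Our Results}
We solve the minimum linear arrangement problem for every Cartesian
product of connected, edge-weighted graphs with nested solutions. The
cost of a monotone arrangement can be charged to pairs of vertices
(Lemma~\ref{lem:pairs}), and the charges in each direction are bounded
from below by prices that depend on only one factor
(Lemma~\ref{lem:prices}). Sorting the cuts by price gives an optimal
arrangement and a formula for its cost (Theorem~\ref{thm:main}). Both
can be computed in time polynomial in the total size of the factors,
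even when $d$ is part of the input (Theorem~\ref{thm:time}). For paths
and cycles the prices are explicit (Lemma~\ref{lem:path}). This settles
all grids, cylinders, and tori, and it gives an explicit expression for
equal side lengths (Theorem~\ref{thm:cube}).

\section{Properties of Optimal Arrangements}\label{sec:properties}

All graphs are connected, have at least two vertices, and carry positive
edge weights $c_{uv}$; in an unweighted graph all weights are~$1$. We
write $[n]=\{1,\dots,n\}$. An \emph{arrangement} of a graph $G$ with $N$
vertices is a bijection $f\colon V(G)\to[N]$. Its cost is
\[
\cost(f):=\sum_{uv\in E(G)}c_{uv}\,\abs{f(u)-f(v)},
\]
and $\opt(G)$ is the smallest cost of an arrangement.

For a graph with vertex set $[n]$, let $\theta(k)$ be the minimum total
weight of the edges leaving a set of $k$ vertices. Thus
$\theta(0)=\theta(n)=0$, and $\theta(k)>0$ otherwise. We call the graph
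\emph{nested} if the set $[k]$ attains this minimum for every~$k$.
Paths, cycles, and complete graphs, numbered in the natural way, are
nested. We set
\[
w(k):=\theta(k-1)-\theta(k)\qquad(k\in[n]).
\]
An \emph{interval} is a set $[a,b]=\{a,\dots,b\}$ with
$1\le a<b\le n$, and its \emph{weight} is
\[
\omega[a,b]:=w(b)-w(a).
\]
A family of intervals is \emph{upward closed} if it contains, with each
of its members, all intervals that include this member. For a function
$\psi$ on intervals and a family $U$, we write
$\psi(U)=\sum_{I\in U}\psi(I)$.

Throughout, $G=G_1\mathbin{\square}\cdots\mathbin{\square}G_d$ is a
Cartesian product of nested graphs. Its vertex set is
$[n_1]\times\cdots\times[n_d]$, and $N=n_1\cdots n_d$. Two vertices $x$
and $y$ are adjacent if they differ in exactly one coordinate $i$ and
$x_iy_i$ is an edge of $G_i$; the edge $xy$ inherits its weight. The
functions $w_i$ and $\omega_i$ refer to the factor $G_i$. A \emph{line
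in direction $i$} is obtained by fixing all coordinates except the
$i$-th. An arrangement is \emph{monotone} if it increases along every
line. The first lemma is the standard compression argument.

\begin{lemma}\label{lem:monotone}
Some optimal arrangement of $G$ is monotone. Every monotone arrangement
$f$ satisfies
\begin{equation}\label{eq:linear}
\cost(f)=\sum_{i=1}^d\sum_{x\in V(G)}w_i(x_i)\,f(x).
\end{equation}
\end{lemma}

\begin{proof}
Consider one nested graph and a real function $h$ on its vertices, with
sorted values $h^*(1)\le\cdots\le h^*(n)$. The edges that span the gap
between $h^*(k)$ and $h^*(k+1)$ have total weight at least $\theta(k)$.
Hence
\begin{equation}\label{eq:line}
\sum_{uv}c_{uv}\abs{h(u)-h(v)}
\ge\sum_{k=1}^{n-1}\theta(k)\bigl(h^*(k+1)-h^*(k)\bigr)
=\sum_{k=1}^n w(k)h^*(k),
\end{equation}
with equality if $h=h^*$. Summing over all lines of $G$
gives~\eqref{eq:linear}.

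Now take any arrangement, and sort its values on all lines in direction
$i$ simultaneously. By~\eqref{eq:line}, the edges within these lines do
not become more expensive in total. The other edges form matchings
between pairs of these lines, and all edges of one matching have the
same weight. Suppose two matched lines carry the values $h$ and $h'$,
and let $A_t=\{k:h(k)\le t\}$ and $A'_t=\{k:h'(k)\le t\}$. Then
\[
\sum_k\abs{h(k)-h'(k)}
=\int\abs{A_t\mathbin{\triangle}A'_t}\,dt
\ge\int\bigl|\abs{A_t}-\abs{A'_t}\bigr|\,dt .
\]
Sorting preserves the right-hand side and turns the inequality into an
equality. So sorting does not increase the cost.

Among the optimal arrangements, choose one that maximizes
$\sum_x(x_1+\cdots+x_d)f(x)$. If some line were not increasing, sorting
in its direction would strictly increase this sum. \qed
\end{proof}

Next we distribute the cost over pairs of vertices. Let $Z$ be the set
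of ordered pairs $z=(x,y)$ of distinct vertices. If $x_i\ne y_i$, let
$I_i(z)$ be the interval with endpoints $x_i$ and $y_i$. Let $\tau_iz$
be the pair obtained by exchanging the two coordinates $x_i$ and $y_i$;
the map $\tau_i$ is an involution of~$Z$. Given an arrangement $f$, let
$\sigma(z)\in\{-1,+1\}$ be the sign of $f(x)-f(y)$, and define
\[
D_i:=\{\,z\in Z:\sigma(\tau_iz)\ne\sigma(z)\,\}.
\]
These are the pairs for which direction $i$ is \emph{decisive}. All of
them have $x_i\ne y_i$.

An \emph{$i$-context} $\xi$ is a choice of $x_j$ and $y_j$, equal or
not, for all $j\ne i$. Let $U_i(\xi)$ be the family of intervals $[a,b]$
for which the pair with context $\xi$ and $(x_i,y_i)=(b,a)$ belongs to
$D_i$. Since $D_i$ is invariant under $\tau_i$, every function $\psi$ on
the intervals of $[n_i]$ satisfies
\begin{equation}\label{eq:context}
\sum_{z\in D_i}\psi(I_i(z))=2\sum_{\xi}\psi(U_i(\xi)).
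\end{equation}

\begin{lemma}\label{lem:pairs}
If $f$ is monotone, then every family $U_i(\xi)$ is upward closed, and
\[
4\cost(f)=\sum_{i=1}^d\sum_{z\in D_i}\omega_i(I_i(z)).
\]
\end{lemma}

\begin{proof}
The sign $\sigma(x,y)$ is nondecreasing in $x_i$ and nonincreasing in
$y_i$. For a pair $z$ with $x_i>y_i$, this gives
$\sigma(z)\ge\sigma(\tau_iz)$. So $z\in D_i$ if and only if
$\sigma(z)=1$ and $\sigma(\tau_iz)=-1$. Both conditions persist when
$x_i$ increases and $y_i$ decreases, which proves the first claim.

We substitute $f(x)=\frac{N+1}2+\frac12\sum_{y\ne x}\sigma(x,y)$
into~\eqref{eq:linear}. The constant contributes nothing, because each
$w_i$ has sum zero. Using $\sigma(y,x)=-\sigma(x,y)$, we obtain
\[
4\cost(f)=\sum_{i=1}^d\sum_{(x,y)\in Z}
\sigma(x,y)\bigl(w_i(x_i)-w_i(y_i)\bigr).
\]
Fix $i$. The terms with $x_i=y_i$ vanish. If $x_i>y_i$, the terms of $z$
and $\tau_iz$ add up to $(\sigma(z)-\sigma(\tau_iz))\,\omega_i(I_i(z))$.
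This is $2\omega_i(I_i(z))$ if both pairs lie in $D_i$, and $0$ if
neither does. \qed
\end{proof}

An individual pair may have no decisive direction. On average, however,
it has at least one. This is the familiar fact that an odd Boolean
function has total influence at least~$1$.

\begin{lemma}\label{lem:decisive}
Let $\pi\colon Z\to\mathbb{R}_{\ge0}$ be invariant under
$\tau_1,\dots,\tau_d$. Then, for every arrangement,
\[
\sum_{i=1}^d\sum_{z\in D_i}\pi(z)\ge\sum_{z\in Z}\pi(z).
\]
\end{lemma}

\begin{proof}
Applying $\tau_1,\dots,\tau_d$ in turn transforms $z=(x,y)$ into
$(y,x)$, so one of these steps changes the sign. Thus, for each $z$
there is an $i$ with $\tau_{i-1}\cdots\tau_1z\in D_i$. We charge
$\pi(z)$ to this element of $D_i$, which has the same value of $\pi$.
For fixed $i$, the map $\tau_{i-1}\cdots\tau_1$ is a bijection, so no
term on the left is charged twice. \qed
\end{proof}

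We cannot apply Lemma~\ref{lem:decisive} to the weights directly, since
they may be zero or negative. We first even them out, using the fact
that they are summed only over upward closed families.

Consider one nested graph on $[n]$. For a function
$p\colon[n-1]\to\mathbb{R}_{>0}$, think of $p(k)$ as the price of
cutting between $k$ and $k+1$, and let
\begin{equation}\label{eq:kappa}
\kappa[a,b]:=\min\{\,p(k):a\le k<b\,\}.
\end{equation}
We call $p$ a \emph{price function} if
\begin{itemize}
\item[(P1)] $\omega(U)\ge\kappa(U)$ for every upward closed family $U$,
and
\item[(P2)] $\omega(L)=\kappa(L)$ for every level set
$L=\{I:\kappa(I)=t\}$.
\end{itemize}

\begin{lemma}[Prices]\label{lem:prices}
Every nested graph has a price function.
\end{lemma}

\begin{proof}
Let $C$ be the closed convex cone of real functions $\psi$ on intervals
with $\psi(I)\ge\psi(J)$ whenever $I\subseteq J$. Let $\kappa$ be the
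point of $C$ closest to $\omega$ in the Euclidean norm. We show that
$\kappa$ satisfies (P1) and (P2), that it is positive, and that it has
the form~\eqref{eq:kappa}.

If $\kappa+\varepsilon\psi\in C$ for all small $\varepsilon>0$, then
$\langle\omega-\kappa,\psi\rangle\le0$. This applies to
$\psi=-\mathbf{1}_U$ for an upward closed family $U$, which gives (P1).
It also applies to $\psi=\pm\mathbf{1}_L$ for a level set $L$, which
gives (P2).

Let $U$ be nonempty and upward closed. For each $b$, the left endpoints
$a$ with $[a,b]\in U$ form a set $\{1,\dots,\alpha_b\}$. For each $a$,
the right endpoints form a set $\{\beta_a+1,\dots,n\}$. These sets may
be empty. The sums of $w$ telescope, and therefore
\[
\omega(U)=\sum_a\theta(\beta_a)+\sum_b\theta(\alpha_b)>0,
\]
because $[1,n]\in U$ implies $1\le\alpha_n<n$. The lowest level set of
$\kappa$ is upward closed, so (P2) shows that the minimum of $\kappa$ is
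positive.

Now fix $t>0$, and consider the upward closed family
$U_t:=\{I:\kappa(I)\le t\}$. By (P1) and (P2), every upward closed
family $U$ satisfies
\begin{equation}\label{eq:minimizer}
\omega(U)-t\abs U\ \ge\ \kappa(U)-t\abs U
\ \ge\ \kappa(U_t)-t\abs{U_t}\ =\ \omega(U_t)-t\abs{U_t}.
\end{equation}
Call a triple $a<b<c$ \emph{bad} if $[a,c]\in U_t$ but
$[a,b]\notin U_t$ and $[b,c]\notin U_t$. Let $B$ be the number of bad
triples. We claim that $B=0$.

First fix $c$, and let $A$ consist of all $[a,b]$ for which $(a,b,c)$ is
bad. Then $U_t\cup A$ is upward closed. Indeed, let
$[a',b']\supseteq[a,b]\in A$ with $[a',b']\notin U_t$. This interval
does not include $[a,c]$, so $b'<c$. Moreover, $[a',c]\in U_t$ and
$[b',c]\notin U_t$, so $(a',b',c)$ is bad. Since $A$ is disjoint from
$U_t$, inequality~\eqref{eq:minimizer} gives $\omega(A)\ge t\abs A$. We
sum over $c$, and argue symmetrically with $a$ fixed, to get
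\[
\sum_{(a,b,c)\text{ bad}}\omega[a,b]\ge tB,
\qquad
\sum_{(a,b,c)\text{ bad}}\omega[b,c]\ge tB.
\]

Next fix $b$, and let $A'$ consist of all $[a,c]$ for which $(a,b,c)$ is
bad. Then $U_t\setminus A'$ is upward closed. Indeed, let
$[a',c']\subseteq[a,c]\in A'$ with $[a',c']\in U_t$. This interval is
included in neither $[a,b]$ nor $[b,c]$, so $a'<b<c'$. Its parts
$[a',b]$ and $[b,c']$ are not in $U_t$, and hence $[a',c']\in A'$. Since
$A'\subseteq U_t$, inequality~\eqref{eq:minimizer} gives
$\omega(A')\le t\abs{A'}$. Summing over $b$ yields
\[
\sum_{(a,b,c)\text{ bad}}\omega[a,c]\le tB.
\]
But $\omega[a,c]=\omega[a,b]+\omega[b,c]$. Thus $2tB\le tB$, and $B=0$.

Taking $t=\kappa[a,c]$ and using $\kappa\in C$, we conclude that
$\kappa[a,c]=\min\{\kappa[a,b],\kappa[b,c]\}$ for all $a<b<c$. So
\eqref{eq:kappa} holds with $p(k):=\kappa[k,k+1]$. \qed
\end{proof}

\section{Computing Optimal Arrangements}\label{sec:computing}

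Let $p_i$ be a price function of $G_i$, with $\kappa_i$ as
in~\eqref{eq:kappa}. A \emph{cut} is a pair $(i,k)$ with $1\le k<n_i$.
It has direction $i$ and price $p_i(k)$, and it \emph{separates} $x$ and
$y$ if exactly one of $x_i$ and $y_i$ exceeds $k$. The price of a pair
$z=(x,y)\in Z$ is that of the cheapest cut separating it:
\[
\pi(z):=\min\{\,\kappa_i(I_i(z)):x_i\ne y_i\,\}.
\]
The set of separating cuts does not change under any $\tau_i$, and
neither does~$\pi$.

We list all cuts by increasing price, breaking ties first by $i$ and
then by~$k$. Each vertex $x$ receives a binary word with one letter for
each cut in this list: the letter for $(i,k)$ is $1$ if $x_i>k$ and $0$
otherwise. The \emph{price order} numbers the vertices in the
lexicographic order of their words. Of two vertices, the one on the
lower side of the first separating cut comes first.

\begin{theorem}\label{thm:main}
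For every Cartesian product $G$ of nested graphs, the price order is an
optimal arrangement, and
\begin{equation}\label{eq:main}
\opt(G)=\frac14\sum_{z\in Z}\pi(z).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:monotone}, it suffices to consider monotone
arrangements $f$. For these, Lemma~\ref{lem:pairs} gives
\begin{align*}
4\cost(f)=\sum_{i}\sum_{z\in D_i}\omega_i(I_i(z))
&\ge\sum_{i}\sum_{z\in D_i}\kappa_i(I_i(z))\\
&\ge\sum_{i}\sum_{z\in D_i}\pi(z)
\ \ge\ \sum_{z\in Z}\pi(z).
\end{align*}
The first inequality follows from \eqref{eq:context} and (P1), applied
to each family $U_i(\xi)$. The second is the definition of $\pi$, and
the third is Lemma~\ref{lem:decisive}.

The price order is monotone, and we show that it makes all three
inequalities tight. Let the first cut separating $z=(x,y)$ have
direction $j$. The map $\tau_j$ moves both $x$ and $y$ to the other side
of this cut, whereas $\tau_i$ for $i\ne j$ moves neither. So $z$ lies in
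$D_j$ and in no other $D_i$, and $\kappa_j(I_j(z))=\pi(z)$. Hence the
last two inequalities are tight.

For the first one, fix an $i$-context $\xi$. If $x_j=y_j$ for all
$j\ne i$, then $U_i(\xi)$ consists of all intervals. Otherwise, consider
the first separating cut whose direction $j$ differs from $i$. It
depends only on $\xi$; let $t$ be its price. By the tie-breaking rule,
$U_i(\xi)=\{I:\kappa_i(I)\le t\}$ if $i<j$, and
$U_i(\xi)=\{I:\kappa_i(I)<t\}$ if $i>j$. In every case $U_i(\xi)$ is a
union of level sets, and (P2) gives equality. \qed
\end{proof}

The sum~\eqref{eq:main} can be evaluated without listing the pairs. The
cuts in direction $i$ of price at most $t$ divide $[n_i]$ into
\emph{blocks} of consecutive numbers. Let $Q_i(t)$ be the sum of the
squared sizes of these blocks, and let $Q(t)=\prod_iQ_i(t)$. Exactly
$Q(t)-N$ pairs in $Z$ have price greater than $t$. If $t_1<\cdots<t_s$
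are the distinct prices of cuts and $t_0=0$, then
\begin{equation}\label{eq:blocks}
\opt(G)=\frac14\sum_{j=1}^s t_j\bigl(Q(t_{j-1})-Q(t_j)\bigr).
\end{equation}

It remains to find the prices, which we do by dynamic programming. We
assume that each factor is given with its nested numbering.

\begin{lemma}\label{lem:dp}
The price function of a nested graph on $[n]$ is unique, and it can be
computed with $O(n^3)$ arithmetic operations.
\end{lemma}

\begin{proof}
Let $p$ be any price function, and let $K_t=\{k:p(k)\le t\}$. For
$K\subseteq[n-1]$, let $U(K)$ be the upward closed family of intervals
$[a,b]$ with $a\le k<b$ for some $k\in K$. Then $U(K_t)=U_t$.
Inequality~\eqref{eq:minimizer} uses only (P1) and (P2). It shows that
$K_t$ minimizes $\omega(U(K))-t\abs{U(K)}$, and that every minimizer $K$
has $U(K)\subseteq U_t$. So $K_t$ is the unique largest minimizer.

The intervals outside $U(K)$ are those inside a block. Hence we may
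equivalently maximize the total gain of the blocks, where the block
$\{a,\dots,b\}$ has
\[
\gain_t(a,b):=\sum_{a\le u<v\le b}\bigl(\omega[u,v]-t\bigr)
=\sum_{v=a}^b(2v-a-b)\,w(v)-t\binom{b-a+1}{2}.
\]
This takes constant time once the prefix sums of $w(v)$ and $v\,w(v)$
are known. The maximum total gain for the first $b$ vertices satisfies
\[
\best(0)=0,\qquad
\best(b)=\max_{1\le a\le b}\{\best(a-1)+\gain_t(a,b)\}.
\]
We also store the number of blocks and break ties in favor of more
blocks. This yields $K_t$ in $O(n^2)$ operations.

To locate the prices, suppose that we know two sets $K\subsetneq K'$ of
the form $K_t$; initially these are $\emptyset$ and $[n-1]$. The family
$A=U(K')\setminus U(K)$ is a union of level sets, and the values of
$\kappa$ on it are the prices in $K'\setminus K$. By (P2), the mean of
$\kappa$ on $A$ is $t:=\omega(A)/\abs A$. We compute $K_t$. If the
prices in $K'\setminus K$ are all equal, then $K_t=K'$ and they all
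equal~$t$. Otherwise $K\subsetneq K_t\subsetneq K'$, and we recurse on
$(K,K_t)$ and $(K_t,K')$. The recursion has at most $n-1$ leaves, so it
runs the dynamic program fewer than $2n$ times. It recovers $p$ from $w$
alone, which proves uniqueness. \qed
\end{proof}

\begin{theorem}\label{thm:time}
Let $S=n_1+\cdots+n_d$. The value $\opt(G)$ and the sorted list of cuts
can be computed with $O(\sum_in_i^3+S\log S)$ arithmetic operations.
After that, the number of any given vertex in the price order can be
computed with $O(S)$ operations.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:dp} to each factor and sort the cuts. Then we
insert the cuts one at a time. A cut in direction $i$ splits one block,
so $Q_i$ and $Q$ can be updated with $O(n_i)$ operations. This
evaluates~\eqref{eq:blocks}.

Given a vertex $x$, we scan the list and maintain the box of vertices
whose words agree with that of $x$ so far, together with its size. When
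a cut passes through the box, we keep the part containing $x$. If this
is the upper part, we add the size of the lower part to a counter that
starts at~$1$. The final value of the counter is the number of $x$. \qed
\end{proof}

For integer edge weights, each value of $t$ above is a fraction with
denominator at most $n_i^2$, and all numbers have polynomially many
bits.

\section{Grids, Cylinders, and Tori}\label{sec:grids}

A grid is a product of paths, a torus is a product of cycles, and a
cylinder has factors of both kinds. For $0<k<n$, the path $P_n$ has
$\theta(k)=1$ and the cycle $C_n$ has $\theta(k)=2$. Multiplying
$\theta$ by a constant multiplies the prices by the same constant. So
the prices of the path determine optimal arrangements of all these
graphs, even with a different edge weight in each direction. In
particular, the optimum of a torus is exactly twice that of the grid
with the same side lengths.

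For $n\ge2$, let $r$ be the positive integer with
\begin{equation}\label{eq:r}
2r(r-1)<n(n-1)\le2r(r+1).
\end{equation}
The right inequality holds for $r=n-1$ and fails for $r\le(n-1)/2$.
Hence $m:=n-r$ satisfies $1\le m\le n/2\le r$. We define
\[
q_j:=n+2j(j-1),\qquad
\lambda:=\frac{4r}{n^2-q_m},\qquad
\varphi(\alpha):=n-\frac{\alpha+1}2-\frac{n(n-1)}{4\alpha}.
\]
Since $q_m\le n^2/2$, the number $\lambda$ is positive. Expanding $q_m$
gives $1/\lambda=\varphi(r)$, and then \eqref{eq:r} gives
\begin{equation}\label{eq:lambda}
m-1\le1/\lambda<m.
\end{equation}

\begin{lemma}\label{lem:path}
The price function of $P_n$ is
\[
p(k)=\max\Bigl\{\lambda,\ \frac1k,\ \frac1{n-k}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We have $w(1)=-1$, $w(n)=1$, and $w(k)=0$ otherwise. So $\omega(I)$
counts the ends of the path that lie in $I$. By~\eqref{eq:lambda}, the
price $p(k)$ equals $1/k$ for $k<m$, it equals $\lambda$ for
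$m\le k\le r$, and it equals $1/(n-k)$ for $k>r$. We partition the
intervals into the following classes, on each of which $\kappa$ is
constant:
\begin{align*}
L_b&=\{[a,b]:a<b\}\quad(2\le b\le m), & \kappa&=1/(b-1),\\
R_a&=\{[a,b]:b>a\}\quad(r<a<n), & \kappa&=1/(n-a),\\
M&=\{[a,b]:a\le r,\ b>m\}, & \kappa&=\lambda.
\end{align*}
On each $L_b$ and each $R_a$, both $\omega$ and $\kappa$ have sum~$1$.
The class $M$ has $\binom n2-m(m-1)=(n^2-q_m)/2$ members, so
$\kappa(M)=2r=\omega(M)$. This proves (P2).

We check (P1) class by class. Let $U$ be upward closed. If $U$ meets
$L_b$, then it contains $[1,b]$, and so
$\omega(U\cap L_b)=1\ge\kappa(U\cap L_b)$. The classes $R_a$ are
symmetric.

For the class $M$, let $\alpha$ be the number of intervals $[1,b]$ in
$U\cap M$, and let $\beta$ be the number of intervals $[a,n]$ in
$U\cap M$. Then $\alpha,\beta\le r$ and $\omega(U\cap M)=\alpha+\beta$.
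As $U$ is upward closed, every $[a,b]\in U\cap M$ has $a\le\beta$ and
$b>n-\alpha$. The number of intervals with these two properties is
\[
\mu(\alpha,\beta):=\alpha\beta-T(\alpha+\beta-n),
\]
where $T(s)=s(s+1)/2$ for $s\ge0$ and $T(s)=0$ for $s\le0$; the second
term removes the pairs with $a\ge b$. The function $T$ is convex and
$2\alpha\beta\le\alpha^2+\beta^2$, so
$2\mu(\alpha,\beta)\le\mu(\alpha,\alpha)+\mu(\beta,\beta)$. The required
inequality $\lambda\abs{U\cap M}\le\alpha+\beta$ therefore follows once
we show that
\begin{equation}\label{eq:mu}
\mu(\alpha,\alpha)\le2\alpha\,\varphi(r)
\qquad\text{for all integers }0\le\alpha\le r.
\end{equation}

Let $\alpha_0=\lfloor n/2\rfloor$. For $\alpha_0\le\alpha\le r$, we have
$2\alpha-n\ge-1$, and thus
\[
\mu(\alpha,\alpha)=\alpha^2-\tfrac12(2\alpha-n)(2\alpha-n+1)
=2\alpha\,\varphi(\alpha).
\]
Moreover,
\[
\varphi(r)-\varphi(\alpha)
=\frac{(r-\alpha)\bigl(n(n-1)-2r\alpha\bigr)}{4r\alpha}\ge0,
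\]
trivially for $\alpha=r$ and by~\eqref{eq:r} for $\alpha<r$. This proves
\eqref{eq:mu} in this range. In particular,
$\alpha_0^2=\mu(\alpha_0,\alpha_0)\le2\alpha_0\varphi(r)$. For
$\alpha<\alpha_0$ we get
$\mu(\alpha,\alpha)=\alpha^2\le\alpha\alpha_0\le2\alpha\,\varphi(r)$.
\qed
\end{proof}

For equal side lengths, the price order proceeds in rounds. The first
round makes the central cuts $m,\dots,n-m$ in direction~$1$, then in
direction~$2$, and so on. The second round makes the cuts $m-1$ and
$n-m+1$ in each direction, and each later round moves one step closer to
the boundary. (If $1/\lambda=m-1$, the first two rounds are merged.) We
write $P_n^d$ and $C_n^d$ for the $d$-fold Cartesian powers.

\begin{theorem}\label{thm:cube}
For all $n\ge2$ and $d\ge1$,
\begin{equation}\label{eq:cube}
\opt(P_n^d)=r\cdot\frac{n^{2d}-q_m^d}{n^2-q_m}
+\sum_{j=2}^m\frac{q_j^d-q_{j-1}^d}{q_j-q_{j-1}},
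\end{equation}
and $\opt(C_n^d)=2\opt(P_n^d)$ for $n\ge3$. For fixed $d$, we have
$\opt(P_n^d)=c_d\,n^{2d-1}+O(n^{2d-2})$, where
\[
c_d=\frac{2+\sqrt2}{4}\left(1+\frac{(\sqrt2-1)^{2d}}{2d-1}\right).
\]
\end{theorem}

\begin{proof}
For $1\le j\le m$, let $E_j$ be the set of ordered pairs $(x,y)$ of
vertices such that, for every $i$, the coordinates $x_i$ and $y_i$ are
equal, or both at most $j$, or both greater than $n-j$. Then
$\abs{E_j}=q_j^d$, and $E_1$ consists of the pairs with $x=y$. By
Lemma~\ref{lem:path}, the pairs in $E_j\setminus E_{j-1}$ have price
$1/(j-1)=4/(q_j-q_{j-1})$, and the pairs outside $E_m$ have price
$\lambda$. Theorem~\ref{thm:main} now gives~\eqref{eq:cube}. For the
torus, all prices are doubled.

Put $\gamma=1-1/\sqrt2$ and $\rho=2\gamma^2=(\sqrt2-1)^2$. From
\eqref{eq:r} and~\eqref{eq:lambda} we get $m=\gamma n+O(1)$,
$1/\lambda=\gamma n+O(1)$, and $q_m=\rho n^2+O(n)$. So the first term
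of~\eqref{eq:cube} is
\[
\frac\lambda4\bigl(n^{2d}-q_m^d\bigr)
=\frac{1-\rho^d}{4\gamma}\,n^{2d-1}+O(n^{2d-2}).
\]
The $j$-th summand lies between $dq_{j-1}^{d-1}$ and $dq_j^{d-1}$, so it
equals $d(2j^2)^{d-1}+O(n^{2d-3})$. The sum is therefore
\[
\frac{d\,2^{d-1}(\gamma n)^{2d-1}}{2d-1}+O(n^{2d-2})
=\frac{2d}{2d-1}\cdot\frac{\rho^d}{4\gamma}\,n^{2d-1}+O(n^{2d-2}).
\]
Adding the two expressions and using $1/\gamma=2+\sqrt2$ gives $c_d$.
\qed
\end{proof}

\section{Numerical Values}\label{sec:values}

Table~\ref{table:values} evaluates~\eqref{eq:cube} for small grids. It
also lists the cost $n^{d-1}(n^d-1)$ of the lexicographic order, which
agrees with the optimum up to $n=4$ and exceeds it in the remaining
rows.

\begin{table}[tb]
\centering
{\footnotesize
\begin{tabular}{|r|r|r|rr|rr|}
\hline
 & & $d=2$ & \multicolumn{2}{c|}{$d=3$} & \multicolumn{2}{c|}{$d=4$}\\
$n$ & $m$ & opt & opt & lex & opt & lex\\
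\hline
 2 & 1 &   6 &    28 &    28 &     120 &     120\\
 3 & 1 &  24 &   234 &   234 &    2160 &    2160\\
 4 & 2 &  60 &  1008 &  1008 &   16320 &   16320\\
 5 & 2 & 116 &  2944 &  3100 &   73496 &   78000\\
 6 & 2 & 200 &  7220 &  7740 &  259040 &  279720\\
 7 & 2 & 318 & 15552 & 16758 &  759660 &  823200\\
 8 & 3 & 472 & 29968 & 32704 & 1909888 & 2096640\\
 9 & 3 & 668 & 53468 & 58968 & 4311464 & 4782240\\
10 & 3 & 914 & 90212 & 99900 & 8984920 & 9999000\\
\hline
\end{tabular}}
\caption{The optimal cost of $P_n^d$ and the cost of the lexicographic
order.}
\label{table:values}
\end{table}

The classical results appear as special cases. For $n=2$,
formula~\eqref{eq:cube} gives Harper's value $2^{d-1}(2^d-1)$ for the
hypercube. For $d=2$, we obtain the constant
$c_2=(4-\sqrt2)/3\approx0.86193$ of Mitchison and Durbin. The next
constants are $c_3\approx0.85442$ and $c_4\approx0.85366$, and the
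sequence decreases to $(2+\sqrt2)/4\approx0.85355$. On a large
three-dimensional grid, the optimal arrangement thus saves about
$14.6\%$ over the lexicographic order.

\section{Outlook}\label{sec:outlook}

The minimum linear arrangement of a product of nested graphs is
determined by one list of prices for each factor. Some hypothesis on the
factors is needed for an efficient solution unless P${}={}$NP, since the
case $d=1$ is the general problem. It would be interesting to know
whether products of arbitrary trees can be handled. For these, the
sorting argument of Lemma~\ref{lem:monotone} no longer applies.

We have described one optimal arrangement, and there are others, for
example those obtained by permuting the directions in the tie-breaking
rule. A monotone arrangement is optimal exactly when the three
inequalities in the proof of Theorem~\ref{thm:main} are tight. We have
not turned this condition into a list of all solutions.

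Finally, our argument relies on the product structure and on the
linearity of the cost. It does not cover the triangular or the
face-centered cubic lattice. Nor does it cover the sums
$\sum\abs{f(u)-f(v)}^q$ with $q\ne1$, which \citet{MD86} also
considered, because these have no linear expression
like~\eqref{eq:linear}.

\end{document}
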